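\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}

\begin{document}

\title{Identifying a local martingale diffusion from one marginal via h-transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a time-homogeneous diffusion without drift is determined by its law at a single time, that is, by the call prices of one maturity. We prove global uniqueness in three situations, with no bounds or smoothness imposed on the competing diffusions. A flat smile at any one maturity forces the Black--Scholes model, and a martingale diffusion with one Gaussian marginal is a Brownian motion. Uniqueness persists on a weak neighborhood of every Black--Scholes marginal, and such a neighborhood contains marginals of strict local martingales. Every nonnegative diffusion whose volatility is continuous at the starting point is determined by its law at any one sufficiently short time. The key is a sharp bound on the growth of option prices in the maturity. We also show that, in the presence of a bubble, an arbitrary marginal and the expected price curve together determine the model.
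\end{abstract}

\section{Introduction}

A price process which is a local martingale, but not a martingale, is the standard model of a financial bubble; see Cox \& Hobson \cite{CH}. Pal \& Protter \cite{PP} analyzed such processes by $h$-transforms in order to understand how the call price $E(X_t-K)^+$ depends on the maturity $t$. For the inverse Bessel process they found that it can decrease. Their computation starts from a known model, whereas in a market the model must be read from the prices. Dupire's formula \cite{D} does this, but it needs a continuum of maturities, and only a few are traded. One is led to the following question. If $dX_t=a(X_t)\,dW_t$ with $a$ unknown, does the law of $X_T$ at one time $T$ determine $a$?

This is the inverse problem of option pricing of Bouchouev \& Isakov \cite{BI1,BI2}. They proved uniqueness when $a$ is already known on some interval. The stability theorem of Bellassoued, Brummelhuis, Cristofol \& Soccorsi \cite{BBCS} rests on an assumption of the same kind. For the problem linearized at a constant volatility, see Bouchouev, Isakov \& Valdivia \cite{BIV} and Isakov \cite{I13}. The latter article remarks on the lack of uniqueness results for a diffusion rate given one marginal. Global results from final data are available when the input to the equation is monotone in time or can be designed, as in Isakov \cite{I91} and Lin \& Lin \cite{LL}, but a point source is of neither kind. On the probabilistic side, Ekstr\"om, Hobson, Janson \& Tysk \cite{EHJT} and Noble \cite{N} proved that a generalized diffusion with a given marginal exists, without settling uniqueness. Explicit solutions are known for an independent exponential time (Cox, Hobson \& Ob\l\'oj \cite{CHO}) and in the limit $T\to0$ (Berestycki, Busca \& Florent \cite{BBF}).

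We prove what are, to our knowledge, the first uniqueness theorems for the nonlinear problem at a fixed time in which nothing is assumed about the competing coefficient. It may be unbounded or discontinuous, the speed measure may be singular, and the process may have a bubble. Theorem \ref{flat} shows that geometric Brownian motion is characterized by one marginal, and so is Brownian motion among martingales. Theorem \ref{near} extends uniqueness to a weakly open set of laws. Theorem \ref{short} shows that \emph{every} model with a coefficient continuous at the starting point is characterized by one marginal of short maturity. The open set and the bound on the maturity come from a compactness argument and are not explicit. We do not claim that one marginal suffices outside these cases.

The proofs return to the dependence of prices on the maturity. It is classical that an upper bound on the local variance is inherited by the implied variance; see El Karoui, Jeanblanc-Picqu\'e \& Shreve \cite{EJS}. We show that for time-homogeneous models it is also inherited by the \emph{forward} implied variance, at every strike (Proposition \ref{compare}). When the smile is flat, the forward implied variance equals the local variance, so this becomes a maximum principle for the unknown coefficient. After an $h$-transform, the bound is a statement about Brownian bridges. Far from the money we prove it by a coupling modeled on the growth of random trees in Luczak \& Winkler \cite{LW}. Near the money we use the method of Davies \cite{Da} in the sharp form of Carlen \& Loss \cite{CL}. To pass from flat to nearly flat smiles we adapt the positivity argument of Isakov \cite{I91}.

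The last section treats bubbles. There we also show that, at an arbitrary maturity, one marginal and the function $t\mapsto EX_t$ determine a nonnegative strict local martingale diffusion.

\section{Diffusions with a given marginal}

Let $I$ be an open interval, let $x_0\in I$, and let $m$ be a Radon measure on $I$ which charges every open subinterval. By a \emph{diffusion} we always mean the regular diffusion in natural scale with generator $\frac{d}{dm}\frac{d}{dx}$, started from $x_0$ and absorbed at an endpoint of $I$ if it reaches one. It is a continuous local martingale. The equation $dX=a(X)\,dW$, with $W$ a standard Brownian motion, corresponds to $m(dx)=2\,dx/a(x)^2$. Diffusions that are compared have the same starting point, but $I$ and $m$ are both unknown.

\begin{theorem}\label{flat}
Let $\sigma,T>0$ and let $X$ be a diffusion.
\begin{enumerate}
\item[(i)] If $X$ is nonnegative and $X_T$ has the law of $x_0\exp(\sigma W_T-\sigma^2T/2)$, then $X$ is a geometric Brownian motion with volatility $\sigma$.
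\item[(ii)] If $X$ is a martingale and $X_T$ has the law of $x_0+\sigma W_T$, then the process $X$ has the law of $x_0+\sigma W$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{near}
Let $x_0,\sigma,T>0$. The law of $x_0\exp(\sigma W_T-\sigma^2T/2)$ has a weak neighborhood $\mathcal U$, among probability measures on $[0,\infty)$, with the following property. If $X$ and $Y$ are nonnegative diffusions, and $X_T$ and $Y_T$ have the same law $\mu\in\mathcal U$, then the processes $X$ and $Y$ have the same law.
\end{theorem}

\begin{theorem}\label{short}
Let $X$ be a nonnegative diffusion, and suppose that the distribution function of $m$ has a finite positive derivative at $x_0$. There is a $T_0>0$, depending only on $X$, with the following property. If $Y$ is a nonnegative diffusion and $Y_T$ has the law of $X_T$ for one $T\in(0,T_0]$, then the processes $X$ and $Y$ have the same law. The same holds if both are assumed to be martingales instead of nonnegative.
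\end{theorem}

The hypothesis on $m$ holds if $a$ is continuous and nonzero at $x_0$. If $a$ is merely measurable, with $a^{-2}$ locally integrable, it holds for almost every $x_0$.

\subsection{A reformulation}

From now on we translate space so that $x_0=0$. Primes denote derivatives in space, taken in the sense of distributions where necessary, and $C$ denotes a constant which may change from line to line. We use the following classical facts; see \cite[Chap.~4]{IM} and \cite{KW}.

On $I$ the diffusion has a symmetric, strictly positive transition density $p(t,x,y)$ with respect to $m$. Extended by zero outside $I$, it is continuous. Moreover,
\begin{equation}\label{spectral}
p(t,x,y)=\int_{[0,\infty)}e^{-t\xi}\pi_{xy}(d\xi),\qquad
\int_I(\partial_xp(t,x,y))^2dx=\int \xi e^{-2t\xi}\pi_{yy}(d\xi),
\end{equation}
where $2|\pi_{xy}|\le\pi_{xx}+\pi_{yy}$. For $\lambda>0$, the Green function $G_\lambda(\cdot,y)=\int_0^\infty e^{-\lambda t}p(t,\cdot,y)\,dt$ is the unique bounded solution of
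\begin{equation}\label{green}
f''=\lambda fm-\delta_y
\end{equation}
which vanishes at the finite endpoints of $I$. It is convex and monotone on each side of $y$, largest at $y$, and $1$-Lipschitz. Also $\lambda\int G_\lambda(x,y)\,m(dx)\le1$.

Write
\[
p(t,x)=p(t,0,x),\qquad u(t,x)=\int_0^tp(s,x)\,ds .
\]
Then $u(t,\cdot)$ is $1$-Lipschitz, and
\begin{equation}\label{ueq}
I=\{u(t,\cdot)>0\},\qquad u''(t,\cdot)=p(t,\cdot)\,m-\delta_0\quad\text{on } I.
\end{equation}
The number $2u(t,x)$ is the expected local time of $X$ at $x$. If $X$ is bounded below or is a martingale, Tanaka's formula gives
\begin{equation}\label{put}
u(t,x)=E(x-X_t)^+-x^+ .
\end{equation}
In these cases the law of $X_t$ determines $u(t,\cdot)$, which is the time value of a put.

Fix $\kappa\ge0$. Our reference diffusion is $dX=\sqrt2\,(1+\kappa X)\,dW$, and we mark its objects with a star:
\[
I_*=\{x:1+\kappa x>0\},\qquad m_*(dx)=(1+\kappa x)^{-2}dx.
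\]
An affine change of space and a linear change of time reduce the models of Theorem \ref{flat} to this one with $T=1$. In case (i) we have $\kappa=\sigma\sqrt{T/2}$, and nonnegativity becomes $I\subset I_*$. In case (ii) we have $\kappa=0$. All three theorems follow from the next statement.

\begin{prop}\label{main}
\begin{enumerate}
\item[(i)] If $u(1,\cdot)=u_*(1,\cdot)$, then $m=m_*$.
\item[(ii)] Let $m_1^n,m_2^n$ be speed measures on subintervals of $I_*$. Suppose that $u_1^n(1,\cdot)=u_2^n(1,\cdot)$ for every $n$, and that these functions converge pointwise on $I_*$ to $u_*(1,\cdot)$. Then $m_1^n=m_2^n$ for all large $n$.
\end{enumerate}
\end{prop}

We write $m^n\to m$ if $I^n\subset I$, every compact subset of $I$ is eventually contained in $I^n$, and $m^n$ converges vaguely to $m$ on $I$. For two diffusions on the same interval, put
\begin{equation}\label{gamma}
\Gamma_t(x,y)=\int_0^tp_1(t-s,x,y)\,p_2(s,y)\,ds .
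\end{equation}

\begin{lemma}\label{cont}
If $m^n\to m$, then $p^n\to p$ and $u^n\to u$. If $m_1^n\to m$ and $m_2^n\to m$, then $\Gamma^n_t$ and $\partial_t\Gamma^n_t$ converge to the corresponding kernels of the pair $(m,m)$. The convergence is locally uniform in $t>0$ and $x,y\in I$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and $y\in I$. The functions $G^n_\lambda(\cdot,y)$ are $1$-Lipschitz on $\rr$ and vanish outside $I$. They are uniformly bounded, because for small $\delta$
\[
\lambda\,(G_\lambda^n(y,y)-\delta)\,m^n(y-\delta,y+\delta)\le1 .
\]
Every limit point solves \eqref{green}, so $G^n_\lambda\to G_\lambda$ locally uniformly. By \eqref{spectral} and Vitali's theorem, this extends to all $\lambda\in\mathbb C\setminus(-\infty,0]$.

On the contour $\mathcal C=\{1+re^{\pm3\pi i/4}:r\ge0\}$, formula \eqref{spectral} gives $|G_\lambda(x,y)|\le G_1(x,x)+G_1(y,y)$. Each of $p$, $u$ and $\Gamma$ has the form $\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}F(\lambda)\,d\lambda$, where $F$ is respectively $G_\lambda(x,y)$, $G_\lambda(0,x)/\lambda$ and $G^{(1)}_\lambda(x,y)G^{(2)}_\lambda(0,y)$. Dominated convergence completes the proof.
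\end{proof}

\begin{proof}[Proof of Theorems \ref{flat}--\ref{short}, assuming Proposition \ref{main}]
Theorem \ref{flat} follows from \eqref{put} and part (i). If Theorem \ref{near} failed, there would be pairs of distinct diffusions whose common marginals converge weakly to the lognormal law. Their put prices would converge, which contradicts part (ii).

For Theorem \ref{short}, let $c$ be the derivative in the hypothesis and let $L=\sqrt{T/c}$. The diffusion $t\mapsto X_{Tt}/L$ has speed measure $A\mapsto(L/T)\,m(LA)$. As $T\to0$ this converges to Lebesgue measure on $\rr$, which is $m_*$ for $\kappa=0$. Suppose that along some sequence $T_n\to0$ there were diffusions $Y^n$, different from $X$, with the same marginal as $X$ at time $T_n$. Rescale both processes in this way. Then Lemma \ref{cont} and \eqref{put} give a contradiction to part (ii).
\end{proof}

\subsection{Two properties of transition densities}

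The first property comes from a path crossing argument in the spirit of Karlin \& McGregor \cite{KM}.

\begin{lemma}\label{ratio}
For every $T>0$, the ratio $p(T,x)/u(T,x)$ is nondecreasing on $I\cap[0,\infty)$ and nonincreasing on $I\cap(-\infty,0]$.
\end{lemma}

\begin{proof}
By symmetry we consider $x\ge0$. If the claim fails, there are $c>0$ and $0<x_1<x_2$ such that $w=p-cu$ satisfies $w(T,x_1)>0>w(T,x_2)$. Let $\tau$ be the hitting time of $0$. By the symmetry of $p$ and the strong Markov property,
\[
w(t,x)=E_x[w(t-\tau,0);\,\tau<t].
\]
Hence $w(\cdot,0)$ takes both signs on $(0,T)$. It is strictly decreasing by \eqref{spectral}, so it has a unique zero $s\in(0,T)$, and $w(s,\cdot)\ge0$.

From either starting point, $M_t=w(T-t\wedge\tau,X_{t\wedge\tau})$, $0\le t\le T-s$, is a continuous martingale. By optional stopping, it keeps its initial strict sign throughout with positive probability. Choose a path from $x_1$ along which $M>0$. It does not visit $0$ during $[0,T-s]$, since $w(t,0)\le0$ for $t\ge s$. Choose a path from $x_2$ along which $M<0$. It must visit $0$ during $[0,T-s]$, since $w(s,\cdot)\ge0$. The two paths meet before this visit, and there they give the same value to $M$. This is a contradiction.
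\end{proof}

The second property is a consequence of the known factorization of hitting times; see Kent \cite{Ke} and Yamazato \cite{Y}.

\begin{lemma}\label{factor}
Suppose that between $x,y\in I$ there are $r$ disjoint open intervals, on each of which the lowest Dirichlet eigenvalue of $-\frac d{dm}\frac d{dx}$ is at most $\Lambda$. Then $(\lambda+\Lambda)^rG_\lambda(x,y)$ is completely monotone in $\lambda>0$.
\end{lemma}

\begin{proof}
Let $x\le y$, and let $\tau_a$ be the hitting time of $a$. We have $G_\lambda(x,y)=G_\lambda(x,x)E_ye^{-\lambda\tau_x}$, and the last factor splits into a product over consecutive subintervals. So it suffices to show that $(\lambda+\Lambda)E_be^{-\lambda\tau_a}$ is completely monotone when $(a,b)$ is one of the given intervals.

Let $S''=\lambda Sm$ with $S(a)=0$ and $S'(a)=1$. The Green function of the diffusion killed at $a$ satisfies $G_\lambda^a(b,b)=S(b)E_be^{-\lambda\tau_a}$. Also $S(b)=(b-a)\prod_k(1+\lambda/\lambda_k)$, where $\lambda_1<\lambda_2<\cdots$ are the Dirichlet eigenvalues of $(a,b)$. The functions $G^a_\lambda(b,b)$, $(1+\lambda/\lambda_k)^{-1}$ and $(\lambda+\Lambda)/(\lambda+\lambda_1)$ are completely monotone, and the claim follows.
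\end{proof}

\section{The growth of option prices in the maturity}

We now remove the reference model by an $h$-transform. For $x\in I_*$ put
\[
z=z(x)=\int_0^x\frac{dy}{1+\kappa y},\qquad h(x)=\sqrt{1+\kappa x},\qquad q=\kappa^2/4 .
\]
Then $z$ ranges over $\rr$. Consider a diffusion on $I_*$ with $m=\rho(z)\,m_*$, where $\rho$ is positive and continuous. For $f(x)=h(x)F(z)$ one computes
\begin{equation}\label{liouville}
f_x=h^{-1}\left(F_z+\tfrac\kappa2F\right),\qquad f_{xx}=h^{-3}(F_{zz}-qF).
\end{equation}
Thus $f''=\lambda fm$ becomes $F''=(q+\lambda\rho)F$. Set $\tp(t,z)=p(t,x)/h(x)$ and $\tu(t,z)=u(t,x)/h(x)$.

When $\rho$ is bounded above and away from zero, it follows that $G_\lambda(x,y)/(h(x)h(y))$ is the kernel of $(q+\lambda\rho-\partial_z^2)^{-1}$. In particular,
\[
\tp_*(t,z)=e^{-qt}\gamma_t(z),\qquad \gamma_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}.
\]
Let $B$ be Brownian motion with generator $\partial_z^2$, and let $P_s^z$ be the law of its bridge from $0$ to $z$ of duration $s$. The Feynman--Kac formula and uniqueness of Laplace transforms give
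\begin{equation}\label{fk}
\tu(t,z)=\int_0^\infty\tp_*(s,z)H(s,t)\,ds,\qquad
H(s,t)=P_s^z\Big(\int_0^s\rho(B_r)\,dr\le t\Big).
\end{equation}
If $\rho\ge1$, then $H(s,t)=0$ for $s>t$, and so $\tu\le\tu_*$.

\begin{prop}\label{compare}
Let $\rho\ge1$ be bounded and continuous. Fix $T>0$ and $z\in\rr$, and define $\theta\in(0,T]$ by $\tu(T,z)=\tu_*(\theta,z)$. Then
\[
\tp(T,z)\le\tp_*(\theta,z).
\]
The inequality is strict if $\theta<T$ and $\rho(z)=1$.
\end{prop}

The proposition says that $\partial\theta/\partial T\le1$. In financial terms, if a continuous local volatility lies between two positive constants $\underline\sigma\le\bar\sigma$, then the implied volatility $\Sigma$ satisfies $\partial_T\big(T\,\Sigma(T,K)^2\big)\le\bar\sigma^2$ for every maturity and strike. We first prove two lemmas.

\subsection{Growing a Brownian bridge}

\begin{lemma}\label{bridge}
Let $\eta\ge0$ be continuous and let $z\in\rr$. The law of $\int_0^s\eta(B_r)\,dr$ under $P_s^z$ is stochastically nondecreasing in $s$.
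\end{lemma}

\begin{proof}
Consider lattice paths with steps $\pm1$. Let $\mathcal D_n$ be the set of nonnegative paths from $0$ to $0$ with $2n$ steps. Its size is the Catalan number $C_n$. For $k\ge0$, let $\mathcal W_{k,n}$ be the set of all paths from $0$ to $k$ with $2n+k$ steps. Its size is $w_{k,n}=\binom{2n+k}n$.

We claim that, in each family, uniform paths of indices $n$ and $n+1$ can be coupled so that the longer arises from the shorter by inserting two consecutive opposite steps. Iterating the claim, uniform paths in $\mathcal W_{k,n}$ and $\mathcal W_{k,n'}$, with $n<n'$, can be coupled so that the second visits every site at least as often as the first. The lemma then follows by symmetry in $z$, because rescaled random walk bridges converge weakly to Brownian bridges \cite{Li} and stochastic order is preserved by weak limits.

We prove the claim by induction on the length of the shorter path. Length zero is trivial. A path in $\mathcal W_{0,n}$ with $n\ge1$ consists of a uniform first step followed, up to translation and reflection, by a uniform element of $\mathcal W_{1,n-1}$. So this case follows from the induction hypothesis. In the two remaining cases we use the following decompositions.
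\begin{enumerate}
\item[(a)] A path in $\mathcal D_{n+1}$ consists of an up step, an element of $\mathcal D_j$, a down step, and an element of $\mathcal D_{n-j}$.
\item[(b)] For $k\ge1$, a path in $\mathcal W_{k,n}$ consists of a reflected element of $\mathcal D_j$, an up step, and an element of $\mathcal W_{k-1,n-j}$.
\end{enumerate}
Let $J_n\in\{0,\dots,n\}$ be the value of $j$ for a uniform path. Given $J_n$, the two pieces are independent and uniform. The law of $J_n$ is respectively
\[
F_n(j)=C_jC_{n-j}/C_{n+1}\qquad\text{or}\qquad F_n(j)=C_jw_{k-1,n-j}/w_{k,n}.
\]
It suffices to prove that
\begin{equation}\label{st}
J_n\le_{\rm st}J_{n+1}\le_{\rm st}J_n+1 .
\end{equation}
Indeed, the quantile coupling then has $J_{n+1}-J_n\in\{0,1\}$. One piece can be kept, and the other is enlarged by the induction hypothesis.

The ratios $c_j=C_{j+1}/C_j=4-6/(j+2)$ increase with $j$. In case (a), for $0\le j\le n$,
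\[
\frac{F_{n+1}(j)}{F_n(j)}=\frac{c_{n-j}}{c_{n+1}}\le1,\qquad
\frac{F_{n+1}(j+1)}{F_n(j)}=\frac{c_j}{c_{n+1}}\le1 .
\]
Summation gives the two halves of \eqref{st}.

In case (b), with $M=2n+k+2$,
\[
r_k(n):=\frac{w_{k,n+1}}{w_{k,n}}=\frac{4M(M-1)}{M^2-k^2}\ge4-\frac4M\ge c_n .
\]
Hence $F_{n+1}(j+1)/F_n(j)=c_j/r_k(n)\le1$, which gives the second half of \eqref{st}. For the first half, note that
\[
F_{n+1}(j)/F_n(j)=r_{k-1}(n-j)/r_k(n).
\]
This is at most $1$ when $j=0$, because $F_n(0)=(n+k)/(2n+k)$ decreases in $n$. For an integer $l\ge0$, the derivative of $M(M-1)/(M^2-l^2)$ on $M\ge l+2$ has the sign of $M^2-2l^2M+l^2$. This sign changes at most once, from negative to positive. So the sublevel sets of $r_{k-1}$ are intervals. It follows that $F_{n+1}-F_n$ is nonpositive on an initial segment of $\{0,\dots,n+1\}$ and positive on the rest. This proves \eqref{st}.
\end{proof}

\subsection{A sharp Gaussian bound}

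\begin{lemma}\label{gauss}
Let $\rho\ge1$ be continuous, and let $p^\rho$ be the transition density of the diffusion on $\rr$ with speed measure $\rho(z)\,dz$. Then $p^\rho(T,z,y)\le\gamma_T(z-y)$ for all $T>0$ and $z,y\in\rr$.
\end{lemma}

\begin{proof}
By Lemma \ref{cont} we may assume that $\rho$ is smooth and equals $1$ outside a compact set. The sharp logarithmic Sobolev inequality on the line \cite{We} states that
\[
\int\Phi^2\log\Phi^2\le c\int(\Phi')^2-\tfrac12\log(\pi e^2c)\qquad\text{if }\int\Phi^2=1\text{ and }c>0.
\]
Apply it in the variable $\int_0^z\rho$ and use $1/\rho\le1$. When $\int\Phi^2\rho\,dz=1$, this gives
\begin{equation}\label{lsi}
\int\Phi^2\log\Phi^2\,\rho\,dz\le c\int(\Phi')^2dz-\tfrac12\log(\pi e^2c).
\end{equation}
Let $\alpha\in\rr$, let $f\in C_c^\infty(\rr)$ be nonnegative and not identically zero, and put
\[
F(t,z)=\int e^{\alpha(y-z)-\alpha^2t}p^\rho(t,z,y)f(y)\rho(y)\,dy .
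\]
For $t>0$ this function is positive and smooth, and it has Gaussian decay together with its derivatives. It satisfies
\[
\rho\,\partial_tF=F''+2\alpha F'+\alpha^2(1-\rho)F\le F''+2\alpha F' .
\]
For $0<t<T$ let $r=(1-t/T)^{-1}$, so that $\dot r/r^2=1/T$. Let $\|\cdot\|_r$ be the norm of $L^r(\rho\,dz)$, and let $\Phi=(F/\|F\|_r)^{r/2}$. Since $\int F^{r-1}F'dz=0$,
\[
\frac d{dt}\log\|F\|_r\le\frac1T\int\Phi^2\log\Phi^2\,\rho\,dz-\frac{4(r-1)}{r^2}\int(\Phi')^2dz .
\]
Use \eqref{lsi} with $c=4T(r-1)/r^2=4t(1-t/T)$ and integrate over $(0,T)$. We get
\[
\log\frac{\|F(T)\|_\infty}{\|f\|_1}\le-\frac12\int_0^1\log\big(4\pi e^2Ts(1-s)\big)\,ds=-\frac12\log(4\pi T).
\]
Hence $p^\rho(T,z,y)\le(4\pi T)^{-1/2}e^{\alpha^2T-\alpha(y-z)}$. Now take $\alpha=(y-z)/2T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Put $\eta=\rho-1$, and drop $z$ from the notation where possible. We first show that $Y(t)=e^{qt}(\tu_*(t)-\tu(t))$ is nondecreasing. For $\lambda>q$ consider the following operators on $L^2(dz)$, which have continuous kernels:
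\[
R_1=(\lambda-\partial_z^2)^{-1},\quad R_2=(\lambda\rho-\partial_z^2)^{-1},\quad
R_3=(q+(\lambda-q)\rho-\partial_z^2)^{-1}.
\]
The resolvent identity gives
\[
R_1-R_3=(\lambda-q)R_3\eta R_1,\quad R_3=(1+qR_3\eta)R_2,\quad R_1-R_2=\lambda R_2\eta R_1 .
\]
So the Laplace transform of $\partial_tY$ is the value at $(0,z)$ of the kernel of
\[
\frac\lambda{\lambda-q}(R_1-R_3)=(1+qR_3\eta)(R_1-R_2).
\]
The kernel of $R_3$ is the Laplace transform of a nonnegative function, and by Lemma \ref{gauss} so is the kernel of $R_1-R_2$. Thus $\partial_tY\ge0$. At $t=T$ this reads
\begin{equation}\label{late}
\tp(T)\le\tp_*(T)+q\int_\theta^T\tp_*(s)\,ds
=\tp_*(\theta)+\int_\theta^Te^{-qs}\partial_s\gamma_s(z)\,ds .
\end{equation}
Note that $\partial_s\log\gamma_s(z)=z^2/(4s^2)-1/(2s)$. If $z^2\le2\theta$, this is negative for $s>\theta$, and \eqref{late} proves both assertions.

Now suppose that $z^2>2\theta$. By Lemma \ref{bridge}, $H(s+\delta,T+\delta)\le H(s,T)$ for $\delta>0$. Therefore \eqref{fk} gives
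\[
\tu(T+\delta)\le\int_0^\delta\tp_*(s)\,ds+\int_0^T\tp_*(s+\delta)H(s,T)\,ds .
\]
Since $z\ne0$, the function $\tp_*$ is smooth on $[0,\infty)$ and vanishes at $0$. Subtract $\tu(T)$, divide by $\delta$, and let $\delta\to0$ to get
\[
\tp(T)\le\int_0^T\partial_s\tp_*(s)\,H(s,T)\,ds .
\]
Let $\beta=\partial_s\log\tp_*(\theta)$. The function $\partial_s\log\gamma_s(z)$ is positive at $\theta$ and takes each positive value exactly once. Hence $\partial_s\tp_*-\beta\tp_*$ is positive on $(0,\theta)$ and negative on $(\theta,\infty)$. As $0\le H\le1$,
\begin{equation}\label{early}
\tp(T)-\beta\tu(T)\le\int_0^T(\partial_s\tp_*-\beta\tp_*)H(s,T)\,ds
\le\tp_*(\theta)-\beta\tu_*(\theta).
\end{equation}
This is the required inequality.

Finally, let $\rho(z)=1$. Then $H(s,T)>0$ for every $s<T$, because with positive probability the bridge spends all but an arbitrarily short time close to $z$. If $\theta<T$, the second inequality in \eqref{early} is therefore strict.
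\end{proof}

\section{Flat smiles}

In this section we prove Proposition \ref{main}(i). Assume that $u(1,\cdot)=u_*(1,\cdot)$. By \eqref{ueq}, we have $I=I_*$ and $p(1,\cdot)\,m=p_*(1,\cdot)\,m_*$. So $m=\rho\,m_*$ with a positive continuous $\rho$, and
\begin{equation}\label{rho}
\rho(z)\,\tp(1,z)=\tp_*(1,z).
\end{equation}
We wish to apply Proposition \ref{compare} at a minimum of $\rho$. Since no bounds on $\rho$ are assumed, we must first control it at infinity.

\begin{lemma}\label{tails}
We have $\rho(z)\to1$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
For $t\le1$ we have $0\le u(t,\cdot)\le u_*(1,\cdot)$. By convexity, $u(t,\cdot)$ and its derivative tend to zero at both ends of $I_*$. We treat $z\to+\infty$; the argument on the other side is the same. By \eqref{ueq},
\begin{equation}\label{call}
u(t,x)=\int(y-x)^+p(t,y)\,m(dy),\qquad x\ge0,\ t\le1 .
\end{equation}
By Lemma \ref{ratio} and \eqref{rho},
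\begin{equation}\label{omega}
\rho\,\omega\ \text{is nonincreasing on }[0,\infty),\qquad\text{where }
\omega(z)=\frac{\tu_*(1,z)}{\tp_*(1,z)}\sim\frac4{z^2}.
\end{equation}

For $\lambda>0$, let $\Psi$ solve $\Psi''=(q+\lambda\rho)\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $\Psi'(0)=1$. Put $f(x)=h(x)\Psi(z)$ for $x\ge0$ and $f(x)=0$ for $x<0$. Then $f''=\delta_0+\lambda fm$. By \eqref{call} and Tonelli's theorem, $V(t)=\int f\,p(t,\cdot)\,dm$ satisfies
\[
V(t)=\int u(t,x)f''(dx)=u(t,0)+\lambda\int_0^tV(s)\,ds .
\]
Replace $f$ beyond a point $b$ by its tangent line. The corresponding function is bounded on $(0,1]$ and satisfies the same relation with ``$\le$''. Gronwall's lemma and the limit $b\to\infty$ show that $V(t)\le u(1,0)e^{\lambda t}$. The equation also gives $V(1)\ge u(\delta,0)e^{\lambda(1-\delta)}$ for $0<\delta<1$. By \eqref{rho}, $V(1)=e^{-q}\int_0^\infty\Psi\gamma_1\,dz$. Thus
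\begin{equation}\label{moment}
\lim_{\lambda\to\infty}\frac1\lambda\log\int_0^\infty\Psi(z)e^{-z^2/4}dz=1 .
\end{equation}

For large $R$, \eqref{omega} gives $\rho\ge\rho(R)/5$ on $[R/2,R]$. With $\lambda=R^2$ it follows that $\Psi(R)\ge\cosh\big(\frac12R^2\sqrt{\rho(R)/5}\big)$. Since $\Psi$ is increasing, \eqref{moment} gives $\log\Psi(R)\le CR^2$. Hence $\rho$ is bounded on $[0,\infty)$.

Take any sequence $R\to\infty$. By \eqref{omega} and Helly's theorem, along a subsequence $\rho(R\xi)\to\bar\rho(\xi)$ for every $\xi>0$, where $\bar\rho(\xi)/\xi^2$ is nonincreasing. At a continuity point $\xi$ of $\bar\rho$, monotonicity shows that $\rho\to\bar\rho(\xi)$ uniformly on $[R\xi-1,R\xi]$.

Fix $k>0$ and let $\lambda=k^2R^2$. The positive function $v=\Psi'/\Psi$ solves $v'=q+\lambda\rho-v^2$. If $z\ge1$ and $a^2\le q+\lambda\rho\le b^2$ on $[z-1,z]$, comparison gives $a\tanh a\le v(z)\le b\coth b$. So $v\le CR$ on $[1,\infty)$, and $v(R\xi)/R\to k\sqrt{\bar\rho(\xi)}$ for almost every $\xi$. Also $0\le\log\Psi(1)\le CR$. Consequently $\log\Psi(z)\le CR(1+z)$ and
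\[
R^{-2}\log\Psi(R\xi)\to k\,d(\xi),\qquad d(\xi)=\int_0^\xi\sqrt{\bar\rho},
\]
locally uniformly in $\xi>0$. Laplace's method turns \eqref{moment} into
\[
\max_{\xi\ge0}\big(k\,d(\xi)-\xi^2/4\big)=k^2,\qquad k>0 .
\]
The choice $k=\xi/2$ shows that $d(\xi)\le\xi$ for all $\xi$. The maximum can therefore be attained only at $\xi=2k$, and $d(2k)=2k$. Thus $\bar\rho=1$ almost everywhere, and everywhere by monotonicity. In particular $\rho(R)\to1$ along the subsequence, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(i)]
By Lemma \ref{tails}, $\rho$ is bounded. Suppose that $\inf\rho<1$. Then $\rho$ has a minimum $a\in(0,1)$ at some point $z$. The diffusion with density $\rho/a\ge1$ has $\tu(at,z)$ in place of $\tu(t,z)$, and $a\tp(at,z)$ in place of $\tp(t,z)$. Apply Proposition \ref{compare} to it with $T=1/a$. Here $\theta=1<T$, so $a\tp(1,z)<\tp_*(1,z)$. This contradicts \eqref{rho}.

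Hence $\rho\ge1$. Since $\tu(1,0)=\tu_*(1,0)$, formula \eqref{fk} with $z=0$ forces $H(s,1)=1$ for almost every $s<1$. If $\rho$ exceeded $1$ at some point, bridges which spend most of their time near that point would give $H(s,1)<1$ for all $s$ close to $1$. Therefore $\rho\equiv1$.
\end{proof}

\section{Nearly flat smiles}

We turn to Proposition \ref{main}(ii). The first step is that all diffusions with nearly flat smiles are close to the reference model.

\begin{lemma}\label{compact}
If $I^n\subset I_*$ and $u^n(1,\cdot)\to u_*(1,\cdot)$ pointwise on $I_*$, then $m^n\to m_*$.
\end{lemma}

\begin{proof}
We drop the time argument $1$. The convergence of $u^n$ is locally uniform. By \eqref{ueq}, every compact subset of $I_*$ is eventually contained in $I^n$, and $\mu^n=p^nm^n$ converges vaguely to $\mu_*=p_*m_*$. The Chapman--Kolmogorov equation and the monotonicity of $t\mapsto p^n(t,0,0)$ give
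\[
\int u^n\,d\mu^n=\int_1^2p^n(t,0,0)\,dt\le p^n(0)\le u^n(0).
\]
So $p^n(0)$ is bounded above and away from zero. By \eqref{spectral} and Lemma \ref{ratio},
\[
\int(\partial_xp^n)^2dx\le p^n(0),\qquad p^n(x)\ge u^n(x)\,p^n(0)/u^n(0).
\]
Thus every subsequence has a further subsequence along which $p^n$ converges locally uniformly on $I_*$ to a positive continuous function $\bar p$. Along it, $m^n=\mu^n/p^n\to m:=\mu_*/\bar p$. By Lemma \ref{cont}, the diffusion with speed measure $m$ has $u(1,\cdot)=u_*(1,\cdot)$. Proposition \ref{main}(i) gives $m=m_*$.
\end{proof}

Vague convergence says nothing about the fine structure of $m^n$ or about its tails. We now show that neither can affect uniqueness.

\begin{proof}[Proof of Proposition \ref{main}(ii)]
By Lemma \ref{compact}, both sequences converge to $m_*$. We take $n$ large and mostly omit it from the notation. By \eqref{ueq}, the two diffusions live on the same interval $I$ and $p_1(1,\cdot)\,m_1=p_2(1,\cdot)\,m_2$. With $\nu=m_2-m_1$, this says that
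\begin{equation}\label{nu}
(p_1-p_2)(1,\cdot)\,m_1=p_2(1,\cdot)\,\nu .
\end{equation}

\medskip\noindent\emph{Step 1: the kernel \eqref{gamma} is nearly increasing in time.}
Let $\Lambda=q+\pi^2+1$, and fix an integer $N\ge2\Lambda+4$. Define $a_j\in I_*$ by $z(a_j)=j$, and let $J=[a_{-N},a_N]$. By \eqref{liouville}, the lowest Dirichlet eigenvalue of $(a_j,a_{j+1})$ for $m_*$ is $q+\pi^2$. Use its eigenfunction in the Rayleigh quotient. For large $n$, this shows that the corresponding eigenvalues for $m_1$ and $m_2$ are at most $\Lambda$ whenever $-N\le j<N$.

Let $(x,y)\in I^2\setminus J^2$. Then at least $N-1$ of these intervals lie between $0$ and $y$ or between $y$ and $x$. The Laplace transform of $\Gamma_t(x,y)$ is $G^{(1)}_\lambda(x,y)G^{(2)}_\lambda(0,y)$. By Lemma \ref{factor} and Bernstein's theorem, $\Gamma_t(x,y)$ is the convolution of $t^{N-2}e^{-\Lambda t}$ with a positive measure. By the choice of $N$,
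\begin{equation}\label{far}
e^{-t}\Gamma_t(x,y)\ \text{is nondecreasing on }(0,2],\qquad(x,y)\notin J^2 .
\end{equation}

For the pair $(m_*,m_*)$, put $r=|z(y)|+|z(x)-z(y)|$. The Laplace transform is then $h(x)h(y)^2e^{-r\sqrt{\lambda+q}}/(4(\lambda+q))$, so the kernel equals
\[
\tfrac14\,h(x)h(y)^2e^{-qt}\operatorname{erfc}\big(r/(2\sqrt t)\big).
\]
It is positive, and its logarithmic derivative in $t$ is at least $-q$. Use Lemma \ref{cont} on $J^2$ and \eqref{far} elsewhere. We obtain positive numbers $\varepsilon_n\to0$ such that, for $t\in[\frac12,1]$ and all $x,y\in I$,
\begin{equation}\label{harnack}
\partial_t\Gamma_t(x,y)\ge-c(x)\Gamma_t(x,y),\qquad
c=(q+\varepsilon_n)1_J-1_{I\setminus J}.
\end{equation}
In the same range,
\begin{equation}\label{dom}
\Gamma_t(x,y)\le C\,G^{(1)}_1(x,y)\,G_1^{(2)}(0,y).
\end{equation}
On $J^2$ this follows from continuity and positivity. Elsewhere it holds because \eqref{far} gives $e^{-t}\Gamma_t\le\int_1^2e^{-s}\Gamma_s\,ds$.

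\medskip\noindent\emph{Step 2: an elliptic inequality.}
Put $Z_t^\pm(x)=\int\Gamma_t(x,y)\,\nu^\pm(dy)$. We have $\nu^+\le m_2$ and $\nu^-\le m_1$. Each Green function in \eqref{dom} is bounded in $y$ and integrable against its own speed measure. So for $t\in[\frac12,1]$ the functions $Z_t^\pm(x)$ are continuous in $t$ and locally bounded in $x$, uniformly in $t$. The function $Z_t^+$ is also continuous in $x$.

Green's identity gives
\[
G^{(1)}_\lambda(0,x)-G^{(2)}_\lambda(0,x)=\lambda\int G^{(1)}_\lambda(x,y)G^{(2)}_\lambda(0,y)\,\nu(dy).
\]
There are no boundary terms. At a finite endpoint both functions vanish and have bounded slopes, and at an infinite one they are bounded and their slopes vanish. Hence $w_t:=(u_1-u_2)(t,\cdot)=Z_t^+-Z_t^-$ for $t\in[\frac12,1]$. Since $w_1=0$, we may define
\[
Z=Z_1^+=Z_1^- .
\]
From \eqref{green}, by inverting Laplace transforms,
\[
\partial_x^2\int_0^t\Gamma_s(\cdot,y)\,ds=\Gamma_t(\cdot,y)\,m_1-u_2(t,y)\,\delta_y .
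\]
For a function $f_t$ of time and $0<\delta<\frac12$, write $\bar f=\delta^{-1}\int_{1-\delta}^1f_t\,dt$ and $\Delta f=\delta^{-1}(f_1-f_{1-\delta})$. Integration against $\nu^+$ yields
\[
(\bar Z^+)''=(\Delta Z^+)\,m_1-(\Delta u_2)\,\nu^+ .
\]
By \eqref{harnack}, $\Delta Z^\pm\ge-c\bar Z^\pm$. As $\Delta Z^+=\Delta Z^-+\Delta w$, we get
\[
\Delta Z^+\ge\max\{-c\bar Z^+,\,-c\bar Z^-+\Delta w\}.
\]
When $\delta\to0$, the right side converges pointwise and locally boundedly to $-cZ+(p_1-p_2)^+(1,\cdot)$. Also $\Delta u_2\to p_2(1,\cdot)$ locally uniformly. By \eqref{nu}, $(p_1-p_2)^+m_1=p_2\,\nu^+$ at time $1$. These two terms cancel in the limit, leaving
\begin{equation}\label{elliptic}
Z''\ge-cZ\,m_1\qquad\text{on } I .
\end{equation}

\medskip\noindent\emph{Step 3: the function $Z$ vanishes.}
By \eqref{dom}, $Z(x)$ is at most the integral of $G^{(1)}_1(x,\cdot)$ against a finite measure. Moreover $G_1^{(1)}(x,y)\le G_1^{(1)}(0,0)+|x|$. Dominated convergence shows that $Z\to0$ at a finite endpoint of $I$, and that $Z(x)=o(|x|)$ at an infinite one. By \eqref{elliptic}, the nonnegative function $Z$ is convex on each component of $I\setminus J$. It is therefore nondecreasing to the left of $J$ and nonincreasing to the right.

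Multiply \eqref{elliptic} by $Z$ and integrate by parts over compact intervals increasing to $I$. The boundary terms have the favorable sign, so
\begin{equation}\label{energy}
\int_I(Z')^2dx+\int_{I\setminus J}Z^2dm_1\le(q+\varepsilon_n)\int_JZ^2dm_1 .
\end{equation}

Suppose that $\nu\ne0$ for infinitely many $n$. For these $n$ we have $Z>0$, since $\Gamma>0$, and we normalize so that $\max_JZ=1$. The right side of \eqref{energy} is then bounded in $n$. Along a subsequence, $Z$ converges locally uniformly on $I_*$ to a nonzero function, which we write as $h(x)\zeta(z)$. By lower semicontinuity and \eqref{liouville},
\[
\int_\rr\big(\zeta'+\tfrac\kappa2\zeta\big)^2dz+\int_{|z|>N}\zeta^2dz\le q\int_{|z|\le N}\zeta^2dz .
\]
Thus $\zeta\in H^1(\rr)$, and the first integral equals $\int(\zeta')^2+q\int\zeta^2$. This forces $\zeta'=0$, and so $\zeta=0$, a contradiction. Therefore $m_1^n=m_2^n$ for all large $n$.
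\end{proof}

This completes the proofs of Theorems \ref{flat}, \ref{near} and \ref{short}.

\section{Consequences for financial bubbles}

Let a nonnegative diffusion $X$ be the price of a stock under a risk neutral measure, with zero interest rate. The call prices $E(X_T-K)^+$, $K\ge0$, determine the law of $X_T$. The size of the bubble at maturity $t$ is $X_0-EX_t$. By Kotani's criterion \cite{Ko1}, $X$ is a strict local martingale exactly when $I$ is unbounded and $\int^\infty x\,m(dx)<\infty$.

\bigskip\noindent\textbf{Example 1.} The inverse Bessel process has $m(dx)=2x^{-4}dx$ on $(0,\infty)$. By Theorem \ref{short}, its call prices at one sufficiently short maturity are shared by no other nonnegative diffusion. Within this class, that single smile fixes the whole term structure found in \cite{PP}, including the eventual decrease of the call prices.

\bigskip\noindent\textbf{Example 2.} Let $dX=\sigma X\max(1,X/R)\,dW$. This is a strict local martingale, and by Lemma \ref{cont} its put prices converge to the Black--Scholes prices as $R\to\infty$. So the set $\mathcal U$ of Theorem \ref{near} contains marginals of bubbles, however long the maturity.

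\bigskip
For a bubble, the restrictions on the smile and on the maturity can be removed altogether if the expected price is observed as well. It plays the role of lateral data at infinity, in the spirit of Bukhgeim \& Klibanov \cite{BK}.

\begin{theorem}\label{bubble}
Let $X^1$ and $X^2$ be nonnegative diffusions, and let $X^1$ be a strict local martingale. Suppose that $X^1_T$ and $X^2_T$ have the same law for one $T>0$, and that $EX^1_t=EX^2_t$ for all $t$ in some nonempty open interval. Then the two processes have the same law.
\end{theorem}

\begin{proof}
Translate the starting point to $0$ as before. First consider any strict local martingale diffusion which is bounded below, and put $\ell(x)=\int(y-x)^+m(dy)$. Then $\ell(x)\to0$ as $x\to\infty$. The solution of $\varphi''=\lambda\varphi m$ with $\varphi(\infty)=1$ and $\varphi'(\infty)=0$ has the product representation \cite{Ko2}
\[
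\varphi_\lambda(x)=\prod_k\big(1+\lambda/\lambda_k(x)\big),\qquad
\lambda_k(x)>0,\qquad\sum_k1/\lambda_k(x)=\ell(x).
\]
On the contour $\mathcal C$ of Lemma \ref{cont} we thus have $\big|\log|\varphi_\lambda(x)|\big|\le C|\lambda|\ell(x)$. For $x\ge b\ge0$ and $\lambda\in\mathcal C$, it follows that
\[
|G_\lambda(0,x)|=|G_\lambda(0,b)\,\varphi_\lambda(x)/\varphi_\lambda(b)|\le C_b\,e^{2C|\lambda|\ell(b)} .
\]
Fix $s>0$ and $a\in I$, and take $b$ large. The contour integrals show that $u(\cdot,x)$ and $p(\cdot,x)$ are analytic and bounded on the disc $|t-s|\le s/2$, uniformly in $x\ge a$. Hence $u(t,\infty)$, which equals $X_0-EX_t$ by \eqref{put}, is analytic in $t>0$. It is nondecreasing and not identically zero, so it is positive. By Lemma \ref{ratio}, $\inf_{x\ge a}p(T,x)>0$.

In particular $EX^2_T=EX^1_T<X_0^2$, so $X^2$ is strict too. The two intervals coincide by \eqref{ueq}. By analyticity, $w=u_1-u_2$ satisfies $w(t,\infty)=0$ for all $t>0$. Integrate \eqref{ueq} twice from infinity and use $p_1(T,\cdot)\,m_1=p_2(T,\cdot)\,m_2$. This gives
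\begin{equation}\label{volterra}
w(\cdot,x)=\int(y-x)^+L_yw(\cdot,y)\,m_1(dy),\qquad
L_yf(t)=\partial_tf(t)-\frac{p_2(t,y)}{p_2(T,y)}\,\partial_tf(T),
\end{equation}
first for real $t$ and then on the disc $|t-T|\le T/2$. Let $\|\cdot\|_r$ be the supremum norm on $|t-T|\le r$. By Cauchy's estimate, $\|L_yf\|_r\le C\|f\|_{r'}/(r'-r)$ for $r<r'\le T/2$, uniformly in $y\ge a$.

Let $b\in[a,\infty]$ be the least number such that $w(\cdot,y)=0$ for all $y\ge b$, and suppose that $b>a$. For $a\le x<b$, put $\epsilon(x)=\int_{(x,b)}(y-x)\,m_1(dy)$. Iterate \eqref{volterra} $n$ times, increasing the radius by $T/(4n)$ at each step. The iterated integral runs over $x<y_1<\dots<y_n<b$, so
\[
\|w(\cdot,x)\|_{T/4}\le\Big(\frac{4Cn}T\Big)^n\frac{\epsilon(x)^n}{n!}\,\sup_{y\ge a}\|w(\cdot,y)\|_{T/2}.
\]
Since $\epsilon(x)\to0$ as $x\uparrow b$, the right side tends to zero as $n\to\infty$ for all $x$ in a left neighborhood of $b$. By analyticity, $w(\cdot,x)=0$ for these $x$, which contradicts the choice of $b$. Thus $b=a$. As $a\in I$ was arbitrary, $w\equiv0$. Hence $p_1(T,\cdot)=p_2(T,\cdot)$, and $m_1=m_2$.
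\end{proof}

\end{document}
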